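\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sD}{\mathcal D}
\newcommand{\sO}{\mathcal O}
\newcommand{\sK}{\mathcal K}
\newcommand{\sR}{\mathcal R}
\newcommand{\sW}{\mathcal W}
\newcommand{\sB}{\mathcal B}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Gau\ss-Manin Determinants over Any Base]{Gau\ss-Manin Determinants for Irregular Connections over an Arbitrary Base}
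\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a line bundle with a flat, possibly irregular connection on a smooth projective curve over a noetherian ring $A$. When $A$ is a field of characteristic $0$, Bloch and Esnault computed the determinant of the Gau\ss-Manin connection. We prove their formula for every $A$, as the horizontality of a canonical isomorphism. The $2$-torsion term becomes the determinant of the polar divisor. In characteristic $p$ the formula can fail if the poles in the direction of the base are too large, and we compute the defect as a residue of the $p$-curvature. We also give formulas, again over every $A$, in higher rank and in arbitrary dimension.
\end{abstract}
\maketitle

\begin{quote}
Die ganzen Zahlen hat der liebe Gott gemacht, alles andere ist Menschenwerk.

\vspace*{.3cm}
\noindent attributed to Leopold Kronecker
\end{quote}

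\section{Introduction}

Let $A$ be a noetherian ring with a derivation $\p$, and let $f:X\to S=\Spec A$ be smooth and projective of relative dimension $n$. Put $\omega=\Omega^n_{X/S}$. The sheaf $\Omega^1_X$ of \emph{absolute} forms is the quotient of $\Omega^1_{X/\mathbb Z}\oplus\sO_X\,dt$ by the relations $da=\p a\,dt$, $a\in A$, where $dt$ is a closed symbol. In local coordinates it is free on $dx_1,\dots,dx_n,dt$, and $\p_t$ denotes the lift of $\p$ which kills the $x_i$. A flat absolute connection, possibly with poles, induces a Gau\ss-Manin connection along $\p$ on its relative de Rham cohomology. The problem is to compute its determinant.

Suppose $A=K$ is a field of characteristic $0$, $X$ is a curve, and $(L,\nabla)$ has rank $1$ and polar divisor $\sD=\sum m_ic_i$. The polar part of $\nabla$ trivializes $\omega(\sD)|_\sD$. If a section $s$ lifts this trivialization, the theorem of Bloch and Esnault \cite{BE2} reads
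\begin{equation}\label{BE}
\det H^*_{DR}(X-\sD,L)=-f_*(L\cdot(s))+\sum_i\frac{m_i}{2}\,d\log g_{i,0}
\end{equation}
modulo $d\log K^\times$, where $g_{i,0}$ is the leading coefficient of $\nabla$ at $c_i$.

Higher rank on curves was treated in \cite{BE3} and, in general, by Beilinson, Bloch and Esnault \cite{BBE}; see also \cite{B}. For regular singularities in any dimension see \cite{ST,BE1}. Patel \cite{P} and Groechenig \cite{G} constructed de Rham $\varepsilon$-lines in higher dimension, and connections on Deligne pairings over $\mathbb C$ are studied in \cite{FW}. All of this work is in characteristic $0$. Our purpose is to remove that assumption, and with it the assumption that the base is a field.

Let $X$ be a curve with geometrically connected fibres, and $\sD$ any relative effective Cartier divisor. Let
\begin{equation}\label{hyp}
\nabla:L\to L\otimes\Omega^1_X(\sD)
\end{equation}
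be a flat connection on a line bundle, whose relative polar part is a generator ${\rm triv}_\nabla$ of $\omega(\sD)|_\sD$. The line
\[
\lambda(L)=\det Rf_*\big(L\to L\otimes\omega(\sD)\big)
\]
carries a Gau\ss-Manin connection. Deligne's description \cite{D} of his pairing, together with Serre duality, gives an isomorphism of lines, canonical up to sign,
\begin{equation}\label{Del}
\lambda(L)\cong\langle L,\omega(\sD)\rangle^{-1}\otimes\det f_*\sO_\sD .
\end{equation}
The local lifts $v$ of $\p$ with $\nabla_vL\subset L$ preserve the ideal of $\sD$, and they all induce the same derivation of $\sO_\sD$ (\S5). Let $\tau(L)$ be $\det f_*\sO_\sD$ with the resulting connection.

\begin{thm}\label{main}
Let $s$ be a rational section of $\omega(\sD)$ which restricts to ${\rm triv}_\nabla$, and whose divisor $(s)$ is a difference of relative effective divisors disjoint from $\sD$. Give $\langle L,\omega(\sD)\rangle=\Nm_{(s)}L$ the norm connection. Then \eqref{Del} is a horizontal isomorphism
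\[
\lambda(L)\cong(\Nm_{(s)}L)^{-1}\otimes\tau(L).
\]
\end{thm}

The ring $A$ may have any characteristic and may have nilpotents. The points of $\sD$ may collide, so the irregularity may jump from fibre to fibre; compare \cite[1.7(e)]{BBE}. Over a field in which $2$ is invertible, $\tau(L)$ is the last term of \eqref{BE} (remark \ref{tau}). Since \eqref{Del} does not depend on $\p$, the theorem contains \eqref{BE}.

Hypothesis \eqref{hyp} bounds the poles of the $dt$-component of $\nabla$. Over a field of characteristic $0$ such a bound follows from flatness \cite[lemma 3.1]{BE2}. In characteristic $p$ it does not, and the formula can then fail. The following theorem gives the correct formula with no bound.

\begin{thm}\label{charp}
Let $A=K$ be a field of characteristic $p$, and $\sD=\sum m_ic_i$ with $c_i\in X(K)$. Let $\nabla$ be a flat absolute connection on $L|_{X-\sD}$. Assume its relative part has a pole of exact order $m_i\ge1$ at $c_i$, with residue not in $\mathbb F_p$ if $m_i=1$. Let $\psi$ be the $p$-curvature of the relative connection, and $y_i$ the $p$-th power of a local parameter at $c_i$.

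There is $\beta_i\in K((y_i))$ such that $\nabla-\beta_i\,dt$ has a pole of order $m_i$ at $c_i$. Define $\tau(L)$ by means of these local connections. Then $\det H^*_{DR}(X-\sD,L)=\lambda(L)$, and under \eqref{Del} its Gau\ss-Manin connection is that of $(\Nm_{(s)}L)^{-1}\otimes\tau(L)$ plus
\[
\sum_i\Res_{y_i=0}\Big(\beta_i\,d\log\frac{\psi}{s^p}\Big).
\]
\end{thm}

Here $\psi/s^p$ means $\psi(\theta)/s(\theta)^p$ for any nonzero relative vector field $\theta$. It is a unit of $K[[y_i]]$. Example \ref{ex} shows that \eqref{BE}, read literally, is false in every positive characteristic.

Now let $n$ be arbitrary. Let $Y$ be a relative strict normal crossings divisor, $\sD$ a relative effective Cartier divisor, and
\[
\nabla:L\to L\otimes\Omega^1_X(\log Y)(\sD)
\]
a flat connection on a line bundle. Write locally $\nabla=d+\alpha$, and let $z$ be an equation of $\sD$. We call $L$ \emph{clean} if $z\alpha$, as a section of $\Omega^1_{X/S}(\log Y)$, has no zero on $\sD$, and at each point of $Y$ one of its residues is nonzero. Put $\wt\sW=\Omega^1_X(\log Y)+\sO_X\alpha$, and let $\sW=\wt\sW/\sO_Xdt$. This is a vector bundle of rank $n$. For a vector bundle $E$ with a flat connection with values in $\wt\sW$, for instance $E=L$, put
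\[
\lambda(E)=\det Rf_*(E\otimes\Lambda^\bullet\sW),\qquad \tau=\lambda(\sO_X)^{(-1)^n}.
\]
If $\sD$ has support $Y$, then $\lambda(L)$ is the determinant of the de Rham cohomology of $L$ on $X-Y$ (lemma \ref{compare}).

\begin{thm}\label{higher}
Let $L$ be clean, and let $A$ be local with infinite residue field. The construction of \S7 gives a relative $0$-cycle $c$ on $X-Y-\sD$, of class $c_n(\sW)$ on each fibre, and for every $E$ as above, of rank $r$, a horizontal isomorphism
\[
\lambda(E)^{(-1)^n}\cong\Nm_c(\det E)\otimes\tau^{r}.
\]
The line $\tau^2$ has a horizontal trivialization, given by discriminants of residue pairings.
\end{thm}

Taking $\sD=\emptyset$ and $L=(\sO(Y),d)$, one sees that this covers all flat connections with logarithmic poles.

The proofs deform $\nabla$ to $\nabla+u\nu$, where $\nu$ is a closed absolute form. The determinant connection is a polynomial in $u$, so its value at $u=0$ is the constant term of its expansion at $u=\infty$, and that term is local. This is the idea of Laumon's proof of the product formula \cite{L}. Twists by logarithmic forms are used in \cite{A,LS}, and de Rham and Higgs traces are compared in \cite{BE3}. What we add is that the constant term can be computed without denominators. Sections 2 and 3 set up the method. Section 4 proves a formula in higher rank on curves (theorem \ref{rank}), of the shape conjectured in \cite[\S5]{BE2} and established in characteristic $0$ in \cite{BE3,BBE}. Sections 5, 6 and 7 prove the three theorems above.

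We compute the $p$-curvature term only in rank $1$ on a curve over a field. In the other cases the bound on the poles remains a hypothesis.

\section{Connections on Determinants and Norms}

Horizontality can be checked after strict henselization, and $\p$ extends to the strict henselization. So from now on $A$ is local with infinite residue field. The \emph{form} of a generator $\delta$ of a line with connection is the element $c\in A$ with $\nabla\delta=c\delta$. For an absolute $(n+1)$-form $\eta$, we define the relative form $\eta/dt$ by $\eta=dt\wedge(\eta/dt)$.

Let $C$ be a bounded complex of flat $A$-modules which is perfect. Let $B$ be an additive endomorphism of the complex with $B(ac)=\p a\cdot c+aBc$. Over $A[e]/(e^2)$, the map $1+eB$ identifies the pullbacks of $C$ along $a\mapsto a+e\p a$ and $a\mapsto a$. Its determinant \cite{KM} is a connection on $\det C$. By the functoriality of determinants, this connection depends on $B$ only up to $A$-linear homotopy. It is compatible with base change, and with quasi-isomorphisms and short exact sequences which commute with $B$.

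\begin{defn}
Let $E$ be a vector bundle with a flat absolute connection having poles along a relative divisor $P$. Let $\wt\sK$ be a subcomplex of $E\otimes\Omega^\bullet_X(*P)$ with quasi-coherent terms, and $\sK$ its image in $E\otimes\Omega^\bullet_{X/S}(*P)$. We call $\wt\sK$ an \emph{absolute complex} if
\[
0\to\sK[-1]\xrightarrow{dt\wedge}\wt\sK\to\sK\to0
\]
is exact and locally split as a sequence of graded $\sO_X$-modules.
\end{defn}

Let $C$ be the total alternating \v Cech complex of $\sK$ for a finite affine cover. Choosing a splitting on each intersection gives a lift $\sigma$ of $C$ to the \v Cech complex of $\wt\sK$. With $d$ the total differential, the formula
\[
d\sigma-\sigma d=dt\wedge B
\]
defines an operator $B$ as above. Other splittings give homotopic operators. This is the usual Gau\ss-Manin connection.

Let $\nu$ be a closed absolute $1$-form with poles along $P$, such that $\nu\wedge\wt\sK\subset\wt\sK$. Assume $\sK$ has an exhaustive increasing filtration by subcomplexes $F_j$ with coherent terms, such that:
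\begin{enumerate}
\item[(a)] $F_j=0$ for $j\ll0$, and $\nu\wedge F_j\subset F_{j-1}$;
\item[(b)] $\gr_j\sK$ is flat over $S$, has $\sO_X$-linear differential, and is acyclic for $j\gg0$;
\item[(c)] for the splittings we use, their differences and the maps $\nabla\sigma-\sigma\nabla$ and $\nu\sigma-\sigma\nu$, viewed as maps $\sK\to\sK$, raise the filtration by a bounded amount.
\end{enumerate}
Then $C$ is perfect, and $\lambda:=\det C=\bigotimes_j\det\gr_jC$. Consider the $\sO_X$-linear complex
\[
G=(\gr\sK,\ \gr\nabla+\nu).
\]
Assume that the support of its cohomology is finite over $S$, and choose an affine open $W$ containing that support. Since $\nu$ lowers the filtration, we have a canonical isomorphism
\begin{equation}\label{can}
\lambda\cong\det R\Gamma(X,G)=\det\Gamma(W,G).
\end{equation}

We put a connection on the right side. Let $u=\hbar^{-1}$ be a variable killed by $\p$, and let $B_u$ be the Gau\ss-Manin operator of $\nabla+u\nu$. Form the Rees complex
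\[
\sR_W=\bigoplus_j\hbar^j\,\Gamma(W,F_j),
\]
with differential $\nabla+u\nu$. It is flat over $A[\hbar]$ and reduces to $\Gamma(W,G)$ modulo $\hbar$. By (c), it is stable under $\hbar^NB_u$ for large $N$. We shall see that $\sR_W/\hbar^{N+1}$ is perfect over $A[\hbar]/(\hbar^{N+1})$, so its determinant has a connection along $\hbar^N\p$. Multiplying a generator by a unit $g(\hbar)$ adds $\hbar^N\p\log g(0)$ to its form. Therefore the coefficient of $\hbar^N$ in the form defines a connection on $\det\Gamma(W,G)$. We call this line with connection the \emph{local factor}.

\begin{prop}\label{loc}
The isomorphism \eqref{can} is horizontal.
\end{prop}

\begin{proof}
The complex $(C[u],d+u\nu)$ is filtered with graded pieces $\gr_jC[u]$. So it is perfect with determinant $\lambda[u]$. A generator $\delta$ of $\lambda$ has a form $a(u)\in A[u]$, and $a(0)$ is its Gau\ss-Manin form.

The complex $\sR=\bigoplus\hbar^jF_jC$ is filtered with graded pieces $\hbar^j\gr_jC[\hbar]$. So it is perfect, and its determinant is generated by $\hbar^w\delta$, where $w=\sum j\chi(\gr_jC)$. Modulo $\hbar$, this generator is the image of $\delta$ under \eqref{can}. Its form along $\hbar^N\p$ can be computed after inverting $\hbar$, and equals $\hbar^Na(1/\hbar)$. The coefficient of $\hbar^N$ is $a(0)$.

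Finally, take a cover having $W$ as a member. The projection $\sR\to\sR_W$ commutes with $\hbar^NB_u$. It is a quasi-isomorphism modulo $\hbar$, because $G$ is acyclic outside a closed subset of $W$. Hence it is a quasi-isomorphism modulo $\hbar^{N+1}$.
\end{proof}

For the same reason, we may tensor $\sR_W$ with the completion of $\sO(W)$ along the support of the cohomology of $G$. So the local factor is a product over the connected components of that support, and each factor depends only on the formal data there.

Except in \S6, $\sK$ will consist of vector bundles and $F_j=\sK^{\ge-j}$. Then $G=(\sK,\nu)$ and we can take $N=1$. After multiplying $\sK^q$ by $\hbar^q$, the Rees complex is $(\sK[\hbar],\hbar\nabla+\nu)$, and $\sB=\hbar B_u$ is given on $W$ by
\begin{equation}\label{B}
(\hbar\nabla+\nu)\sigma-\sigma(\hbar\nabla+\nu)=dt\wedge\sB .
\end{equation}

We also need norms of connections. Let $Z$ be finite and flat over $S$. Choose a basis of $\sO(Z)$, and write $\mathbf a$ for the matrix of multiplication by $a$. Define $\Tr_Z$ on absolute $1$-forms on $Z$ by
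\[
\Tr_Z(a\,dt)=\tr\mathbf a,\qquad \Tr_Z(a\,db)=\tr(\mathbf a\,\p\mathbf b)
\]
(compare \cite{An}). Since these matrices commute, the Leibniz rule in $b$ holds. A change of basis alters $\p\mathbf b$ by a commutator $[\gamma,\mathbf b]$, which does not affect the trace. Also $\Tr_Zd\log g=\p\log\Nm g$. So for a line bundle with connection near $Z$, and a generator $\ell$ with $\nabla\ell=\alpha\ell$, we get a connection on its norm by giving $\Nm\ell$ the form $\Tr_Z\alpha$. We extend this to cycles by linearity.

\begin{lem}\label{trres}
If $Z=\{z=0\}$ is a relative divisor on a curve and $\alpha$ is regular near $Z$, then $\Tr_Z\alpha=\Res_Z(\alpha\wedge d\log z/dt)$.
\end{lem}

\begin{proof}
Choose a coordinate $x$ near $Z$ which embeds $Z$ in $\mathbb A^1_S$. We may take $z=\det(x-\mathbf x)$, and $\alpha=q(x)dt$ or $\alpha=q(x)dx$ with $q$ a polynomial. The lemma follows from
\[
\p_x\log z=\tr(x-\mathbf x)^{-1},\qquad \p_t\log z=-\tr\big((x-\mathbf x)^{-1}\p\mathbf x\big),
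\]
and $\Res\, q(x)(x-\mathbf x)^{-1}dx=q(\mathbf x)$.
\end{proof}

\section{The Zeroes of a Closed Form}

In this section $W\subset X$ is an affine open on which $\nu$ and $(E,\nabla)$ have no poles, and $\sK=E\otimes\Omega^\bullet_{W/S}$. We assume that the zero scheme $Z$ of the relative form $\nu$ in $W$ is finite over $S$. The components $\nu_1,\dots,\nu_n$ of $\nu$ then form a regular sequence on each fibre along $Z$. So $Z$ is flat, and the Koszul complex $(\sK,\nu)$ resolves $E\otimes\omega|_Z$, placed in degree $n$.

The local factor is thus the $(-1)^n$-th power of a connection on $\det\Gamma(E\otimes\omega|_Z)$. For $E=\sO$ we denote this line with connection by $\tau_\nu$.

\begin{prop}\label{zero}
\begin{enumerate}
\item If $E$ has rank $r$, the natural isomorphism
\[
\det\Gamma(E\otimes\omega|_Z)\cong\Nm_Z(\det E)\otimes\tau_\nu^r
\]
is horizontal.
\item The discriminant of the residue pairing on $\omega|_Z$ is a horizontal trivialization of $\tau_\nu^2$.
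\end{enumerate}
\end{prop}

\begin{proof}
(1) Shrinking $W$, trivialize $E$, and let $\alpha$ be the connection matrix. Let $e$ be a row of relative $n$-forms giving a basis of $\omega|_Z$. For a row $\Theta$ of absolute $(n+1)$-forms, define a matrix $[\Theta]$ over $A$ by $\Theta/dt=e[\Theta]$ on $Z$.

Let $v$ be a lift of $\p$, and $\mathbf c$ the matrix of multiplication by $\nu(v)$ on $\omega|_Z$. If $\Xi$ is a row of absolute $n$-forms whose class in $\omega|_Z$ is $e\gamma$, then $[\nu\wedge\Xi]=\mathbf c\gamma$. Changing a lift of $e$ by $dt\wedge\eta$ changes its product with $\nu$ by $-dt\wedge\nu\wedge\eta$. So there is a lift $\tilde e$ with
\[
\nu\wedge\tilde e=dt\wedge e\,\mathbf c .
\]

The cohomology of $(\sK[\hbar]/\hbar^2,\hbar\nabla+\nu)$ lies in degree $n$ and is free on the products of the $e_i$ with the frame of $E$. By \eqref{B}, the coefficient of $\hbar$ in the trace of $\sB$ in this basis is
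\[
r\,\tr[d\tilde e]+\tr\big[(\tr\alpha)\wedge\tilde e\big].
\]
It remains to prove $\tr[\beta\wedge\tilde e]=\Tr_Z\beta$ for every absolute $1$-form $\beta$. For $\beta=a\,dt$ this is clear. Let $\beta=a\,db$, and take the matrices $\mathbf a,\mathbf b$ in the basis $e$.

We have $be-e\mathbf b=\nu\wedge\zeta$ for a row $\zeta$ of relative $(n-1)$-forms. Lift $\zeta$ to $\tilde\zeta$ and write
\[
b\tilde e-\tilde e\mathbf b-\nu\wedge\tilde\zeta+dt\wedge\tilde\zeta\,\mathbf c=dt\wedge\mu .
\]
Multiplying by $\nu$ and using $\mathbf{bc}=\mathbf{cb}$, we find $\nu\wedge\mu=0$ as a relative form. By exactness of the Koszul complex, $\mu=\nu\wedge\mu'$. After replacing $\tilde\zeta$ by $\tilde\zeta-dt\wedge\mu'$ we therefore have
\[
b\tilde e-\tilde e\mathbf b=\nu\wedge\tilde\zeta-dt\wedge\tilde\zeta\,\mathbf c .
\]
Apply $d$, and let $e\gamma$ be the class of $d\tilde\zeta$. Since $\nu$ is closed, we get
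\[
[db\wedge\tilde e]=\p\mathbf b-\big(\mathbf b[d\tilde e]-[d\tilde e]\mathbf b\big)-(\mathbf c\gamma-\gamma\mathbf c).
\]
Now multiply by $\mathbf a$ and take the trace. The commutators disappear, because $\mathbf a$ commutes with $\mathbf b$ and $\mathbf c$. This leaves $\tr(\mathbf a\,\p\mathbf b)$.

(2) We use the first two terms of K.~Saito's higher residue pairing \cite{S}. Recall that the residue $H^n_Z(W,\omega)\to A$ commutes with base change and isomorphisms, and kills exact forms. Recall also that
\[
(\varphi\,dx,\varphi'dx)\mapsto\Res\begin{bmatrix}\varphi\varphi'\,dx\\ \nu_1,\dots,\nu_n\end{bmatrix}
\]
is a perfect pairing on $\omega|_Z$; see \cite[III.9]{H} and \cite[Appendix A]{C}.

Let $\sK_+$, $\sK_-$, $\sK_0$ be $\Omega^\bullet_{W/S}[\hbar]/\hbar^2$ with the differentials $\hbar d+\nu$, $\hbar d-\nu$, $\hbar d$. Since $\sK_\pm$ is acyclic off $Z$, its cohomology equals its cohomology with supports in $Z$. The wedge product and the residue give a pairing
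\[
H^n(\sK_+)\times H^n(\sK_-)\to H^{2n}_Z(\sK_0)\to A[\hbar]/(\hbar^2).
\]
Modulo $\hbar$ it is the residue pairing up to sign, so it is perfect.

With the splitting defined by $v$, the operators \eqref{B} on the three complexes are $\sB_\pm=\hbar L_v\pm\nu(v)$ and $\hbar L_v$. They satisfy the Leibniz rule for the wedge product. The residue carries $\hbar L_v$ to $\hbar\p$, by its invariance under the infinitesimal automorphism defined by $\hbar v$. If $\Delta$ is the Gram determinant of the residue pairing in the basis $e$, it follows that
\[
\tr\sB_++\tr\sB_-=\hbar\,\p\log\Delta .
\]
By the computation in (1), $\tr\sB_\pm=\pm\tr\mathbf c+\hbar\tr[d\tilde e]$. Hence $2\tr[d\tilde e]=\p\log\Delta$, as claimed.
\end{proof}

The case $n=0$ is included, with $\nu=0$ and $Z=W$ finite \'etale over $S$.

\section{A Formula in Higher Rank}

In \S\S4--6, $X$ is a curve with geometrically connected fibres. Let $E$ have rank $r$, and let $\nabla:E\to E\otimes\Omega^1_X(\sD)$ be flat. We assume that the relative polar part $E|_\sD\to E\otimes\omega(\sD)|_\sD$ is an isomorphism.

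Let $\wt\sK$ be the differential graded $\Omega^\bullet_X$-module generated by $E$. Near $\sD$ write $\nabla=d+a\,dx+b\,dt$ in a frame. The matrices $a^{-1}$ and $ba^{-1}$ are regular, so
\[
\wt\sK^1=(a\,dx+b\,dt)E\oplus dt\,E,\qquad \wt\sK^2=dt\wedge E\otimes\omega(\sD).
\]
Thus $\wt\sK$ is an absolute complex with $\sK=(E\to E\otimes\omega(\sD))$. This defines the Gau\ss-Manin connection on $\lambda(E)=\det Rf_*\sK$.

Let $x=h_1/h_2$ be a quotient of two general sections of a sufficiently ample line bundle. By Bertini's theorem, the divisor $H$ of $h_1h_2$ is \'etale over $S$ and disjoint from $\sD$. Moreover $x$ is \'etale along $\sD$ and maps $\sD$ isomorphically onto a divisor $z(x)=0$ in $\mathbb G_m$, where $z$ is monic of degree $m=\deg\sD$. Put $\nu=dx/x$. Its divisor as a relative form is $\dv\nu=Z-H$, with $Z$ effective and disjoint from $\sD$ and $H$.

A prime denotes $\p_x$, and $z^{[2]}$ is the coefficient of $\epsilon^2$ in $z(x+\epsilon)$. Put $g=xa$. The section $\nu$ and Serre duality give an isomorphism, recalled in the proof below,
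\begin{equation}\label{iso}
\lambda(E)^{-1}\cong\Nm_{\dv\nu}(\det E)\otimes\det f_*\big(E\otimes\omega(\sD)|_\sD\big).
\end{equation}
The last factor has a generator $\delta$, the wedge of the products of the frame of $E$ with the forms $x^idx/z$, $0\le i<m$.

\begin{thm}\label{rank}
The isomorphism \eqref{iso} is horizontal when $\delta$ is given the form
\begin{equation}\label{rho}
\rho=\Res_\sD\tr\Big(ba^{-1}\frac{z^{[2]}}{z}-b\,g^{-1}g'\Big)dx .
\end{equation}
\end{thm}

We first treat the trivial connection.

\begin{lem}\label{triv}
The trivialization of $\det Rf_*\Omega^\bullet_{X/S}$ given by Serre duality is horizontal.
\end{lem}

\begin{proof}
The connections on $H^0_{DR}$ and $H^2_{DR}$ are trivial. The square of the trivialization of $\det H^1_{DR}$ is the discriminant of the cup product, which is horizontal. So the form of the trivialization is killed by $2$. Curves are unobstructed, so \'etale locally $X$ is pulled back from a family over a smooth $\mathbb Z$-scheme $T$. Our form comes from a section of $\Omega^1_{T/\mathbb Z}$ which is killed by $2$, and this sheaf has no $2$-torsion.
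\end{proof}

\begin{proof}[Proof of theorem \ref{rank}]
Apply proposition \ref{loc} to $\sK(\log H)$, the complex obtained by allowing logarithmic poles along $H$. The residue sequence shows that its determinant is $\lambda(E)\otimes(\det f_*E|_H)^{-1}$. The cokernel of $\nu:E\to E\otimes\omega(\sD+H)$ is supported on $\sD\sqcup Z$. Proposition \ref{zero}, applied to $Z$ and to $H$, gives a horizontal isomorphism
\[
\lambda(E)^{-1}\cong\Nm_{\dv\nu}(\det E)\otimes\big(\tau_\nu\otimes(\det f_*\sO_H)^{-1}\big)^r\otimes\varepsilon_\sD .
\]
Here $\varepsilon_\sD$, the inverse of the local factor along $\sD$, is a connection on $\det f_*(E\otimes\omega(\sD)|_\sD)$. The case of the trivial connection, with $\sD$ empty, and lemma \ref{triv} trivialize the middle factor. The result is \eqref{iso}. It remains to compute $\varepsilon_\sD$.

The completion of $X$ along $\sD$ is the $z$-adic completion $\hO$ of $A[x]$. Put $\theta=x\p_x$, so that $\nabla_\theta=\theta+g$ and $\nabla_t=\p_t+b$. Let $k=bg^{-1}$, a regular matrix. Identify $\sK^1$ with $z^{-1}\hO^r$ by means of $\nu$, and use the splitting $\sigma(q\nu)=q\nu+kq\,dt$. The differential is $1+\hbar\nabla_\theta$, and \eqref{B} gives on $\sK^1$
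\[
\sB=-k+\hbar(\nabla_t-\nabla_\theta\circ k).
\]
In particular $\nabla_t-\nabla_\theta\circ k$ preserves $z^{-1}\hO^r$. Applying it to constant vectors divided by $z$, we see that $(xkz'-\p_tz)/z+b-gk$ is regular. Since $\tr(b-gk)=0$,
\begin{equation}\label{flat}
\tr(xkz'-\p_tz\cdot I)\in z\hO .
\end{equation}

The ring $\hO[1/z]$ is the direct sum of $\hO$ and the module of fractions $q(x)/z^j$ vanishing at infinity. Let $\pi_+$ and $\pi_-$ be the two projections. Put $M=\pi_-(z^{-1}\hO^r)$. Modulo $\hbar^2$, the map $\pi_--\hbar\,\pi_-\nabla_\theta\pi_+$ kills the image of $1+\hbar\nabla_\theta$ and is the identity on $M$. It therefore identifies the cokernel with $M[\hbar]/\hbar^2$. The coefficient of $\hbar$ in the operator induced by $\sB$ is
\[
T=\pi_-\big(\p_t-\theta\circ k+(b-gk)+g\,\pi_+k\big),
\]
where we have dropped the regular term $\theta\pi_+k$.

Put $e_i=x^i/z$, and define polynomials $f_i$ by
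\[
\sum_{i<m}x^if_i(y)=\frac{z(x)-z(y)}{x-y}.
\]
Euler's formula says $\Res_\sD(f_je_i\,dx)=\delta_{ij}$. Setting $y=x$, before or after differentiating, gives
\begin{equation}\label{euler}
\sum x^if_i=z',\qquad \sum x^if_i'=\sum(x^i)'f_i=z^{[2]}.
\end{equation}
The trace of $T$ in the basis formed by the $e_i$ and the frame is $\sum_i\Res\tr(f_iT(e_iI))\,dx$. In this expression $\pi_-$ may be omitted. We compute the four terms.

The term $\p_t$ gives $-r\Res(z'\p_tz/z^2)dx$. This is zero, since the numerator has degree at most $2m-2$. The term $b-gk$ gives zero because it is traceless. Integrating by parts, the term $-\theta\circ k$ gives
\[
\Res\ \tr k\cdot\frac{z'+xz^{[2]}}{z}\,dx .
\]

For the last term we may suppose that $k$ is a polynomial, since only its class modulo $z^2$ matters. Write $k(x)-k(y)=(x-y)k_1(x,y)$. Then
\[
\sum_if_i(y)k(x)e_i(x)=k(y)\sum_if_i(y)e_i(x)+k_1(x,y)\Big(1-\frac{z(y)}{z(x)}\Big).
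\]
Apply $\pi_+$ in the variable $x$, which kills the first summand, and set $y=x$. We obtain $\sum f_i\pi_+(ke_i)\equiv k'$ modulo $z$. So the last term gives
\[
\Res\tr(gk')\,dx=-\Res\tr(g'k)\,dx=-\Res\tr(bg^{-1}g')\,dx .
\]

Finally, passing from the basis $e_i\nu$ to the basis $e_i\,dx$ multiplies the generator by $(\Nm_\sD x)^r$. By lemma \ref{trres} this adds $-r\Res(\p_tz/xz)dx$ to the form. By \eqref{flat}, this cancels $\Res(\tr k\cdot z'/z)dx$. As $xk=ba^{-1}$, what remains is \eqref{rho}.
\end{proof}

\section{Rank $1$ and the Deligne Pairing}

Let $E=L$ have rank $1$. Near $\sD$, the lift $v=\p_t-(b/a)\p_x$ satisfies $\nabla_vL\subset L$. By \eqref{flat} it preserves the ideal $(z)$. Any other lift with $\nabla_vL\subset L$ differs from it by a multiple of $z\p_x$, and so induces the same derivation of $\sO_\sD$. This defines $\tau(L)$. By \eqref{euler}, the form of $1\wedge x\wedge\dots\wedge x^{m-1}$ is
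\begin{equation}\label{tauform}
\sum_i\Res_\sD\frac{f_i\,v(x^i)}{z}\,dx=-\Res_\sD\frac ba\,\frac{z^{[2]}}{z}\,dx .
\end{equation}
Under the residue pairing, this generator is dual, up to sign, to the generator $\delta_0=\bigwedge_i x^idx/z$ of $\det f_*(\omega(\sD)|_\sD)$.

\begin{proof}[Proof of theorem \ref{main}]
Choose a rational section $\ell$ of $L$ whose zeroes and poles are relative divisors disjoint from $\sD$, $Z$, $H$ and $(s)$. Use it as the frame near $\sD$, and put $\alpha=\nabla\ell/\ell$.

As a section of $\omega(\sD)$, the form $\nu$ has divisor $\dv\nu+\sD$. The right side of \eqref{iso} is
\[
\Nm_{\dv\nu+\sD}L\otimes\det f_*(\omega(\sD)|_\sD).
\]
By its construction, \eqref{iso} is the inverse of \eqref{Del}, computed with the section $\nu$ \cite[\S7]{D}. Theorem \ref{rank} says that the generator $\langle\ell,\nu\rangle\otimes\delta_0$ of $\lambda(L)^{-1}$ has form $\Tr_{\dv\nu}\alpha+\rho$.

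Put $\varphi=s/\nu$. The defining relation of the Deligne pairing is $\langle\ell,s\rangle=\varphi(\dv\ell)\langle\ell,\nu\rangle$. So passing to $\langle\ell,s\rangle$ adds $\Tr_{\dv\ell}d\log\varphi$ to the form. The residue theorem for the relative form $\alpha\wedge d\log\varphi/dt$, with lemma \ref{trres}, gives
\[
\Tr_{(s)}\alpha-\Tr_{\dv\nu}\alpha-\Tr_{\dv\ell}d\log\varphi+\Res_\sD(\alpha\wedge d\log\varphi/dt)=0 .
\]
Hence the form of $\langle\ell,s\rangle\otimes\delta_0$ is
\begin{equation}\label{total}
\Tr_{(s)}\alpha+\Res_\sD\Big(b\,\frac{\varphi'}{\varphi}-a\,\frac{\p_t\varphi}{\varphi}\Big)dx+\rho .
\end{equation}

Since $s$ lifts ${\rm triv}_\nabla$, we have $\varphi=g\kappa$ with $\kappa\in1+z\hO$. The factor $\kappa$ contributes $-\Res(a\,v(\kappa)/\kappa)dx$ to the middle term. This vanishes because $v(\kappa)\in z\hO$. By flatness, $a\,\p_tg/g=\p_ta=b'$, which has no residue. So the middle term is $\Res(bg'/g)dx$, and it cancels the second term of \eqref{rho}. Thus \eqref{total} equals
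\[
\Tr_{(s)}\alpha+\Res_\sD\frac ba\,\frac{z^{[2]}}z\,dx .
\]
By \eqref{tauform}, this is the form of the same generator in $\Nm_{(s)}L\otimes\tau(L)^{-1}$.
\end{proof}

\begin{remark}\label{tau}
Let $A$ be a field and $w$ a parameter at a rational point of multiplicity $m$ in $\sD$. In this coordinate write
\[
a=w^{-m}(g_0+g_1w+\cdots),\qquad b/a=h_0+h_1w+\cdots .
\]
The point contributes $-\binom m2h_1$ to the form of $\tau(L)$ in the basis of powers of $w$. Flatness gives $mh_0=0$ and $\p g_0=(1-m)(h_1g_0+h_0g_1)$. So twice the contribution is $m\,\p\log g_0$. If $2$ is invertible we recover the last term of \eqref{BE}. In characteristic $2$, the leading coefficient $g_0$ does not determine $\tau(L)$.
\end{remark}

\section{The $p$-Curvature Term}

\begin{proof}[Proof of theorem \ref{charp}]
Choose $x$, $\nu$, $\ell$ and $\varphi$ as in \S\S4--5. Consider one point $c$ of $\sD$, and now let $m$ be its multiplicity. Put $\xi=x-x(c)$ and $y=\xi^p$.

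By flatness, $b'=\p_ta$ has a pole of order at most $m+1$. So every term of $b$ with a pole of order greater than $m$ has exponent divisible by $p$. This proves the existence of $\beta\in K((y))$ such that $\nabla^\circ=\nabla-\beta\,dt$ has a pole of order $m$. Since $\beta'=0$, the connection $\nabla^\circ$ is flat. Changing $\beta$ by an element of $K[[y]]$ affects neither $\tau(L)$ nor the residue in the theorem. We may therefore assume $\beta\in y^{-1}K[y^{-1}]$.

Take $\wt\sK=L\otimes\Omega^\bullet_X(\log H)(*\sD)$. Filter $\sK$ by $F_{-2}=0$, by $F_{-1}=L\otimes\omega(\sD+H)$ in degree $1$, and by
\[
F_j=\big(L(j\sD)\to L\otimes\omega((j+1)\sD+H)\big),\qquad j\ge0 .
\]
For $j\ge1$ the differential of $\gr_j$ is multiplication by $za-jz'$, which is a unit along $\sD$ by our hypotheses. So (a)--(c) of \S2 hold. The same filtration without $H$ shows that $\det H^*_{DR}(X-\sD,L)=\lambda(L)$.

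Apply proposition \ref{loc}. Away from $\sD$ nothing changes in the proof of theorem \ref{rank}, and the derivation of \eqref{total} did not use a bound on $b$. So \eqref{total} holds, with $\rho$ the form of the new local factor. We compare its last two terms with those for $\nabla^\circ$, which are computed in \S5.

The middle term of \eqref{total} increases by
\begin{equation}\label{first}
\Res_{\xi=0}(\beta\,d\log\varphi)=\Res_{y=0}(\beta\,d\log\varphi^p).
\end{equation}
To check this equality, it suffices to take $\varphi$ constant, $\varphi=\xi$, or $\varphi=1-\gamma\xi$ with $\gamma\in\overline K$. In the last case and for $\beta=y^{-j}$, both sides are $-\gamma^{pj}$.

Next consider $\rho$. At $c$ use the splitting of \S4 for $\nabla^\circ$. Then $B_u=B_u^\circ+\beta$, where $B_u^\circ$ preserves $F_0$. The Rees complex of $F_0$ is quasi-isomorphic to that of $\sK$. So $B^\circ_u$ contributes the form \eqref{rho} for $\nabla^\circ$. The operator $\beta$ contributes the constant term in $\hbar$ of its trace on $V[1/\hbar]$, where
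\[
V={\rm coker}\big(\xi^m(1+\hbar\nabla_\theta):K[[\xi,\hbar]]\to K[[\xi,\hbar]]\big).
\]
This module is free of rank $m$ over $K[[\hbar]]$.

Write $\psi$ for $\psi(\theta)=\nabla_\theta^p-\nabla_\theta=g^p+\theta^{p-1}g-g$. It lies in $K((y))$. It has a pole of exact order $m$ in $y$: for $m\ge2$ the term $g^p$ dominates, and for $m=1$ we use that the residue is not in $\mathbb F_p$.

The operator $\nabla_\theta$ is linear on the $p$-dimensional $K((y))$-space $K((\xi))$. It is conjugate to $\nabla_\theta+1$ by multiplication by $x$. So its eigenvalues are all the roots of $T^p-T-\psi$, and $\det(u+\nabla_\theta)=u^p-u+\psi$. Hence the determinant over $K[[y,\hbar]]$ of the map defining $V$ is
\[
\Phi=y^m\hbar^p(u^p-u+\psi)=y^m(1-\hbar^{p-1}+\hbar^p\psi).
\]
By Weierstrass preparation, $\Phi=\Psi\cdot U$, where $\Psi\in K[[\hbar]][y]$ is monic of degree $m$ and $U\equiv1$ modulo $\hbar$. Comparing Fitting ideals, we see that $\Psi$ is the characteristic polynomial of $y$ on $V$. Also $\Psi(0)\ne0$, so $y$ is invertible on $V[1/\hbar]$.

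The rational form $\beta\,d\log\Psi$ over $K((\hbar))$ has no residue at infinity. Therefore
\[
\tr\big(\beta\mid V[1/\hbar]\big)=-\Res_{y=0}(\beta\,d\log\Psi).
\]
The factor $U$ contributes only positive powers of $\hbar$ to this residue. Write
\[
\Phi=y^m\hbar^p\,\psi\cdot\big(1+(u^p-u)/\psi\big).
\]
The factor $y^m\hbar^p$ contributes nothing. The last factor contributes a polynomial in $u$ without constant term, because $1/\psi\in yK[[y]]$. So the constant term of the trace is $-\Res_{y=0}(\beta\,d\log\psi)$.

Adding \eqref{first}, and recalling that $\varphi=s(\theta)$, we find that the form on $\lambda(L)^{-1}$ increases by $\Res_{y=0}(\beta\,d\log(s^p/\psi))$. Summing over the points of $\sD$ proves the theorem.
\end{proof}

\begin{example}\label{ex}
Let $K=\overline{\mathbb F}_p(t)$ and $\p=d/dt$. On the affine line take
\[
\nabla=d+x^{p-1}dx+x^{p(p-1)}dt .
\]
Then $\sD=(p+1)\infty$. For $s=x^{p-1}dx$ the right side of \eqref{BE} is zero, since the leading coefficient is constant and $\nabla$ is trivial at $x=0$.

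On the other hand, $\psi(\p_x)=x^{p(p-1)}-1$ kills $H^1_{DR}$. So $x^{p(p-1)}$ acts as the identity on this space, which has basis $x^idx$, $0\le i\le p-2$. Hence $\det H^1_{DR}$ has form $p-1=-1$. This is not a logarithmic derivative in $K$, as those vanish at $t=\infty$.

For odd $p$ the discrepancy is the residue in theorem \ref{charp}, with $\beta=x^{p(p-1)}$. For $p=2$ theorem \ref{main} applies, and the discrepancy is $\tau(L)$.
\end{example}

\section{Clean Connections in Arbitrary Dimension}

We use the notation of theorem \ref{higher}. Near a point of $\sD$, complete $z\alpha$ and $dt$ to a basis $z\alpha,\eta_2,\dots,\eta_n,dt$ of $\Omega^1_X(\log Y)$. Then $\alpha,\eta_2,\dots,\eta_n,dt$ is a basis of $\wt\sW$. Since $\alpha$ is closed,
\[
\Lambda^q\wt\sW=\Omega^q_X(\log Y)+\alpha\wedge\Omega^{q-1}_X(\log Y)
\]
is stable under $d$. Thus $E\otimes\Lambda^\bullet\wt\sW$ is an absolute complex. When $\alpha$ is exact, $\Lambda^\bullet\sW$ is a twist of the Kontsevich complex of \cite{ESY}.

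\begin{lem}\label{compare}
If $\sD$ is a combination of the components of $Y$, the inclusion
\[
L\otimes\Lambda^\bullet\sW\subset L\otimes\Omega^\bullet_{X/S}(\log Y)(*\sD)
\]
is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter the larger complex by the subcomplexes with terms $L\otimes\Omega^q_{X/S}(\log Y)((j+q)\sD)$. Each graded piece is the Koszul complex of $z\alpha$ over $\sO_\sD$, which is exact. Consider the induced filtration on the quotient by $L\otimes\Lambda^\bullet\sW$. Its $j$-th graded piece is obtained from that Koszul complex by deleting the terms with $j+q\le0$, and dividing the term with $j+q=1$ by the image of the differential. So it is exact too. The induced filtration is exhaustive and bounded below, which proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{higher}]
We construct, by induction on $n$, a cycle $c$ and a product $\tau'$ of lines $\tau_\nu^{\pm1}$, together with horizontal isomorphisms
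\begin{equation}\label{ind}
\lambda(E)^{(-1)^n}\cong\Nm_c(\det E)\otimes\tau'^{\,r}
\end{equation}
for all $E$. This suffices: the case $E=\sO_X$ gives $\tau\cong\tau'$, and proposition \ref{zero}(2) trivializes $\tau^2$. For $n=0$ take $c=X$ and use proposition \ref{zero}(1).

Let $n>0$. Choose an ample bundle $M$, so ample that $M$ and $L\otimes M$ are very ample and have no higher cohomology on the closed fibre. Choose sections $h_1$ of $L\otimes M$ and $h_2$ of $M$ which are general on that fibre. Let $H_1,H_2$ be their divisors, $H=H_1+H_2$ and $H_{12}=H_1\cap H_2$.

By Bertini's theorem, $Y+H$ has relative strict normal crossings, and $\sD$ meets $H_1$, $H_2$ and $H_{12}$ in relative Cartier divisors. We claim that $L$ remains clean on these three subvarieties. It is enough to check this on the closed fibre. At points of $Y$ it is automatic, because restriction preserves the residues. At a point of $\sD-Y$, the sections $h$ which vanish there, with $dh$ proportional to $z\alpha$, have codimension $n$. As $\sD$ has dimension $n-1$, a general $h$ has no such point. Applying this argument on $X$ and then on $H_1$ proves the claim.

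It follows that at a point of $\sD$, the form $z\alpha$ and the $dh_i$ for the $H_i$ through that point are part of a basis of $\Omega^1_{X/S}(\log Y)$. Put
\[
\wt\sW_H=\Omega^1_X(\log(Y+H))+\sO_X\alpha ,\qquad \sW_H=\wt\sW_H/\sO_Xdt.
\]
Locally, $\wt\sW_H$ is obtained from a basis of $\wt\sW$ containing these $dh_i$ by replacing $dh_i$ with $dh_i/h_i$.

Filter $E\otimes\Lambda^\bullet\wt\sW_H$ by the number of factors $dh_i/h_i$. The graded pieces are the absolute complexes attached to $E$ on $X$, on $H_1\sqcup H_2$ and on $H_{12}$, shifted by $0$, $1$ and $2$. Splittings defined by lifts of $\p$ in the dual of $\wt\sW_H$ respect this filtration. Hence we have a horizontal isomorphism
\begin{equation}\label{weight}
\det Rf_*(E\otimes\Lambda^\bullet\sW_H)\cong\lambda_X(E)\otimes\lambda_{H_1}(E)^{-1}\otimes\lambda_{H_2}(E)^{-1}\otimes\lambda_{H_{12}}(E).
\end{equation}

Now $\ell=h_1/h_2$ is a rational section of $L$. Put
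\[
\nu=\nabla\ell/\ell .
\]
This is a closed global section of $\wt\sW_H$, locally equal to $\alpha+d\log(h_1/h_2)$. Let $Z$ be its zero scheme as a section of $\sW_H$.

The form $\nu$ has no zero on $\sD$, because it maps to a generator of $\sW_H/\Omega^1_{X/S}(\log(Y+H))\cong\sO_\sD$. At a point of $Y+H$ outside $\sD$ it has a nonzero residue, by cleanness on $Y$ and because its residues along $H$ are $\pm1$. So $Z$ is disjoint from $\sD$, $Y$ and $H$. Being closed in $X$ and disjoint from the ample divisor $H_2$, it is finite over $S$.

Propositions \ref{loc} and \ref{zero} therefore apply. They identify the $(-1)^n$-th power of \eqref{weight}, horizontally, with $\Nm_Z(\det E)\otimes\tau_\nu^r$. By induction we obtain \eqref{ind}, with
\begin{gather*}
c=c_X=Z-c_{H_1}-c_{H_2}-c_{H_{12}},\\
\tau'=\tau_\nu\otimes(\tau'_{H_1}\otimes\tau'_{H_2}\otimes\tau'_{H_{12}})^{-1}.
\end{gather*}

It remains to find the class of $c$ on a fibre. The residue sequences show that the total Chern class of $\sW_H$ is $c(\sW)/((1-H_1)(1-H_2))$. The conormal sequences show that the bundle which plays the role of $\sW$ on $H_I$ has total Chern class $c(\sW)/\prod_{i\in I}(1-H_i)$. Since $1/(1-H_i)=1+H_i/(1-H_i)$, induction gives
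\[
[Z]=c_n(\sW_H)=c_n(\sW)+[c_{H_1}]+[c_{H_2}]+[c_{H_{12}}].
\]
Hence $[c]=c_n(\sW)$.
\end{proof}

\end{document}
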